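\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the two-dimensional limit of a Hydrogen atom in a thin layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Duclos, \v{S}\v{t}ov\'\i\v{c}ek and Tu\v{s}ek showed that the
Hamiltonian of a Hydrogen atom in a Dirichlet slab of width $a$, with the
lowest transversal energy subtracted, tends to $-\Delta-1/\sqrt{x^2+y^2}$ in
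the norm resolvent sense, with an explicit error of order $a|\ln a|$. We give
a short and elementary proof of their theorem, based on a comparison with an
operator in which the variables separate. The proof also gives smaller
constants and an error of order $a$, which is optimal.
\end{abstract}

\section{Introduction}

This paper is concerned with a Hydrogen atom placed midway between two
impenetrable parallel planes at distance $a$. When $a$ is small, its
Hamiltonian $H^a$, lowered by the transversal ground state energy
$E_1^a=\pi^2/a^2$, should be close to the planar operator
\[
H_C=-\Delta-\frac1\varrho\,,\qquad \varrho=\sqrt{x^2+y^2}\,.
\]
Duclos, \v{S}\v{t}ov\'\i\v{c}ek and Tu\v{s}ek proved this in
\cite[Theorem~16]{dst}, where the difference of the resolvents is bounded
explicitly by a quantity of order $a|\ln a|$. Their proof adapts a method of
Brummelhuis and Duclos \cite{bd}. It passes through an effective Hamiltonian,
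the compression of $H^a$ to the lowest transversal mode. This operator is
compared with $H_C$ by a Hilbert-Schmidt estimate, and with $H^a$ by the
Feshbach formula, which brings in another, energy dependent, operator. The Kato
and Hardy inequalities control the errors. Tu\v{s}ek \cite{tusek} later carried
the same scheme over to atoms with several electrons. We are not aware of a
different proof.

Here we keep all the transversal modes and replace the three-dimensional
potential $-1/r$ by $-1/\varrho$ in the slab itself. In the resulting operator
the variables separate, so the modes are not coupled, and the lowest one
carries exactly $H_C+E_1^a$. The discarded term $W=1/\varrho-1/r$ is
nonnegative, and its integral over the plane at height $z$ equals $2\pi|z|$.
Because of the sign of $W$, a variational argument requires its expectation
only in states from the domain of the separable operator. Such states are
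bounded on almost every horizontal plane, and so the error is $O(a)$. In
\cite{dst} the difference of the potentials is instead estimated on the form
domain, which contains unbounded functions. There the logarithm cannot be
avoided \cite[Remark~7]{dst}.

The tools we combine are classical. Inequality (\ref{eq:uncert}) below is the
planar version of the Coulomb uncertainty principle, see \cite[Chp.~2]{ls}.
Apart from the value of the constant, Lemma~\ref{lem:sup} is a special case of
known mapping properties of Schr\"odinger operators \cite{simon}. The
variational argument is the Dirichlet principle, and the final change of the
spectral parameter is standard \cite[Chp.~IV]{kato}. The idea of bounding a
difference of resolvents by comparing forms on operator domains is used
systematically for thin layers in \cite{krrs}. We prove all the estimates that
we need, and use no result of \cite{dst}.

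In Section~\ref{sec:plane} we show that the functions in the domain of $H_C$
are bounded. In Section~\ref{sec:layer} we compare the resolvents, first at the
point $-2$ and then at other points. The theorem of \cite{dst}, with its
original constants, is recovered as Corollary~\ref{cor:dst}.

\section{The Coulomb-like Hamiltonian in the plane}\label{sec:plane}

\subsection{The quadratic form}

We write $\|\cdot\|$ for $L^2$ norms and operator norms, $\mathcal H^1$ for the
first Sobolev space and $\Res$ for the resolvent set. If
$u\in C_0^\infty(\R^2)$ then
$\int_0^\infty|u|^2\dd\varrho=-\int_0^\infty\varrho\,\partial_\varrho|u|^2\dd\varrho$
along every ray from the origin. Integration over the angle and the Schwarz
inequality give
\begin{equation}
\|\varrho^{-1/2}u\|^2\le 2\,\|u\|\,\|\nabla u\|.\label{eq:uncert}
\end{equation}
By density this holds for all $u\in\mathcal H^1(\R^2)$. Thus $1/\varrho$ has
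relative form bound zero with respect to $-\Delta$, and the form
\[
h[u]=\|\nabla u\|^2-\|\varrho^{-1/2}u\|^2,\qquad u\in\mathcal H^1(\R^2),
\]
is closed and semibounded. By definition, $H_C$ is the associated self-adjoint
operator.

From (\ref{eq:uncert}) we get $h[u]\ge-\|u\|^2$, with equality for
$u=e^{-\varrho}$. Hence
\begin{equation}
H_C\ge-1,\qquad H_C\,e^{-\varrho}=-e^{-\varrho}.\label{eq:bottom}
\end{equation}
It also follows from (\ref{eq:uncert}) that
$2\|\varrho^{-1/2}u\|^2\le\|\nabla u\|^2+4\|u\|^2$, and therefore
\begin{equation}
\|\varrho^{-1/2}u\|^2\le h[u]+4\|u\|^2\le3\big(h[u]+2\|u\|^2\big).
\label{eq:pot}
\end{equation}

\subsection{A uniform bound on the operator domain}

\begin{lemma}\label{lem:sup}
Every $u\in\Dom H_C$ is bounded, and
\[
\|u\|_\infty^2\le\frac8\pi\,\|(H_C+2)u\|^2.
\]
\end{lemma}

\begin{proof}
Let $f=(H_C+2)u$ and assume $\|f\|=1$. Then $\|u\|\le1$ by (\ref{eq:bottom}),
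and $\|\varrho^{-1/2}u\|^2\le3\langle u,f\rangle\le3$ by (\ref{eq:pot}). In the
sense of tempered distributions, $(-\Delta+2)u=f+u/\varrho$. The right-hand
side lies in $L^1+L^2$ because $\varrho^{-1/2}\in L^2+L^\infty$. Consequently,
\[
u=G*(f+u/\varrho),\quad\text{where}\quad
G=\int_0^\infty e^{-2t}p_t\dd t,\quad
p_t(\mathbf x)=\frac{e^{-|\mathbf x|^2/(4t)}}{4\pi t}\,.
\]
The Plancherel identity gives
$\|G\|^2=(2\pi)^{-2}\int_{\R^2}(|\mathbf k|^2+2)^{-2}\dd\mathbf k=1/(8\pi)$.
For the Gaussian $p_t$ one has $\|p_t\|^2=1/(8\pi t)$ and
$\|\nabla p_t\|^2=1/(16\pi t^2)$. Applying (\ref{eq:uncert}) to its translates
we find
\[
\|\varrho^{-1/2}p_t(\mathbf x-\cdot\,)\|\le\frac{2^{1/4}\,t^{-3/4}}{\sqrt{8\pi}}
\qquad\text{for all }\mathbf x\in\R^2.
\]
Now write $u/\varrho=\varrho^{-1/2}\cdot\varrho^{-1/2}u$ and use the Schwarz
inequality in the convolution:
\[
\|u\|_\infty\le\frac1{\sqrt{8\pi}}
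\left(1+\sqrt3\int_0^\infty2^{1/4}\,t^{-3/4}e^{-2t}\dd t\right)
=\frac{1+\sqrt3\,\Gamma(1/4)}{\sqrt{8\pi}}\,.
\]
Since $\Gamma(1/4)=4\,\Gamma(5/4)<4$, the numerator is less than $8$.
\end{proof}

\section{The atom in the layer}\label{sec:layer}

\subsection{Notation}

Let $\Omega_a=\R^2\times(-a/2,a/2)$ and $r=\sqrt{\varrho^2+z^2}$, and let
$-\Delta_D$ be the Dirichlet Laplacian in $L^2(\Omega_a)$. As in \cite{dst},
the nuclear charge is set to $1$, the general case following by scaling.
Inequality (\ref{eq:uncert}), used on each horizontal plane, shows that
$1/\varrho$ has relative form bound zero with respect to $-\Delta_D$. The same
is then true of $1/r$. Hence the form sums
\[
H^a=-\Delta_D-\frac1r\,,\qquad H^a_{\mathrm{sep}}=-\Delta_D-\frac1\varrho
\]
are self-adjoint and share the form domain $\mathcal H_0^1(\Omega_a)$. (In
\cite{dst}, $H^a$ is introduced as a self-adjoint operator sum. The form sum
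extends the operator sum, so the two coincide.)

The Dirichlet eigenvalues of $-\partial_z^2$ on $(-a/2,a/2)$ are
$E_n^a=n^2\pi^2/a^2$, $n\ge1$. We denote by $\chi_n^a$ the normalized
eigenfunctions, so that $\chi_1^a(z)=\sqrt{2/a}\,\cos(\pi z/a)$. The expansion
$\psi=\sum_n\psi_n\otimes\chi_n^a$ identifies $L^2(\Omega_a)$ with
$\bigoplus_{n\ge1}L^2(\R^2)$. If $T$ is a bounded operator in $L^2(\R^2)$ then
$T\oplus0$ acts as $T$ on the first summand and as zero on the others. We
abbreviate
\[
A=H^a-E_1^a+2,\qquad B=H^a_{\mathrm{sep}}-E_1^a+2,\qquad R=(H_C+2)^{-1}\oplus0.
\]
The quadratic forms of $A$ and $B$ are related by
\begin{equation}
q_A[\psi]=q_B[\psi]+\|W^{1/2}\psi\|^2,\qquad W=\frac1\varrho-\frac1r\ge0.
\label{eq:forms}
\end{equation}

\subsection{The separable Hamiltonian}

Since $1/\varrho$ does not depend on $z$, the form $q_B$ is diagonal in the
transversal modes, and
\begin{equation}
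B=\bigoplus_{n=1}^\infty\big(H_C+2+E_n^a-E_1^a\big).\label{eq:sum}
\end{equation}
In particular, $A\ge B\ge1$. The summands with $n\ge2$ are bounded below by
$1+3\pi^2/a^2\ge1/a$, so that
\begin{equation}
0\le B^{-1}-R\le a.\label{eq:BR}
\end{equation}

\begin{lemma}\label{lem:W}
For every $\psi\in\Dom B$ one has $\|W^{1/2}\psi\|^2\le8a\,\|B\psi\|^2$.
\end{lemma}

\begin{proof}
Put $g=\sum_n(H_C+2)\psi_n\otimes\chi_n^a$. Since $H_C+2$ and $E_n^a-E_1^a$ are
nonnegative, (\ref{eq:sum}) implies $\|g\|\le\|B\psi\|$. Moreover,
$\psi=\big((H_C+2)^{-1}\otimes1\big)g$, which means that
$\psi(\cdot,z)=(H_C+2)^{-1}g(\cdot,z)$ for almost every $z$. For $|z|<a/2$,
\[
\int_{\R^2}W\dd x\dd y
=2\pi\int_0^\infty\Big(1-\frac{\varrho}{\sqrt{\varrho^2+z^2}}\Big)\dd\varrho
=2\pi|z|\le\pi a.
\]
Hence, by Lemma~\ref{lem:sup},
\[
\|W^{1/2}\psi\|^2\le\pi a\int_{-a/2}^{a/2}\|\psi(\cdot,z)\|_\infty^2\dd z
\le8a\,\|g\|^2\le8a\,\|B\psi\|^2.\qedhere
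\]
\end{proof}

\subsection{The limit of the full Hamiltonian for small $a$}

\begin{proposition}\label{prop:base}
For every $a>0$ one has $\|A^{-1}-R\|\le8a$.
\end{proposition}

\begin{proof}
Let $f\in L^2(\Omega_a)$. Expanding the inequality $q_A[\psi-A^{-1}f]\ge0$ one
obtains the Dirichlet principle,
\[
\langle f,A^{-1}f\rangle=\max_{\psi\in\mathcal H_0^1(\Omega_a)}
\big(2\Re\langle f,\psi\rangle-q_A[\psi]\big),
\]
and likewise for $B$. As $q_A\ge q_B$, it follows that $A^{-1}\le B^{-1}$. On
the other hand, the trial function $\psi=B^{-1}f$ gives, by (\ref{eq:forms})
and Lemma~\ref{lem:W},
\[
\langle f,A^{-1}f\rangle\ge\langle f,B^{-1}f\rangle-\|W^{1/2}B^{-1}f\|^2
\ge\langle f,B^{-1}f\rangle-8a\,\|f\|^2.
\]
Thus $-8a\le A^{-1}-B^{-1}\le0$. Adding (\ref{eq:BR}) we get
$-8a\le A^{-1}-R\le a$.
\end{proof}

This already proves the norm resolvent convergence. It remains to move the
spectral parameter away from $-2$. Set $d_C(\eta)=\dist(\eta,\sigma(H_C))$.

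\begin{theorem}\label{thm:main}
Suppose that $\eta\in\Res(H_C)$, $-3<\eta<0$ and $0<a\le d_C(\eta)/96$. Then
$\eta\in\Res(H^a-E_1^a)$ and
\begin{equation}
\big\|(H^a-E_1^a-\eta)^{-1}-(H_C-\eta)^{-1}\oplus0\big\|
\le\frac{144\,a}{d_C(\eta)^2}\,.\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
Write $d=d_C(\eta)$, $\tau=\eta+2$, $X=1-\tau R$ and $Y=1-\tau A^{-1}$. By the
functional calculus, $X$ is invertible and
\[
RX^{-1}=(H_C-\eta)^{-1}\oplus0,\qquad X^{-1}=1+\tau RX^{-1}.
\]
Since $-1\in\sigma(H_C)$, we have $d+|\tau|\le|\eta+1|+|\eta+2|<3$. Therefore
$\|X^{-1}\|\le1+|\tau|/d\le3/d$. By Proposition~\ref{prop:base},
$\|Y-X\|\le8a|\tau|\le16a\le d/6$. The Neumann series then shows that $Y$ is
invertible, with $\|Y^{-1}\|\le6/d$. Hence $H^a-E_1^a-\eta=YA$ has the bounded
inverse $Y^{-1}A^{-1}$. The difference of the resolvents in (\ref{eq:main})
equals
\begin{equation}
Y^{-1}A^{-1}-RX^{-1}=Y^{-1}(A^{-1}X-YR)X^{-1}=Y^{-1}(A^{-1}-R)X^{-1},
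\label{eq:ident}
\end{equation}
and its norm is at most $(6/d)\cdot8a\cdot(3/d)$.
\end{proof}

The result of \cite{dst} is expressed in terms of the constants
\begin{gather*}
C_{\mathrm I}=\frac{\Gamma(1/4)^4+\sqrt{\Gamma(1/4)^8+64\pi^4}}{8\pi^2}\,,\qquad
C_{\mathrm{III}}=C_{\mathrm I}^{\,2}\,\frac{\Gamma(1/4)^4}{6\sqrt2\,\pi^3}\,,\\
C_{\mathrm{II}}=\frac{\sqrt3}2\Big(1-\frac4{\pi^2}\Big)
\sqrt{1+\frac{32\pi^2}{3(\pi^2-4)\ln^2(2)}}\,.
\end{gather*}

\begin{corollary}\label{cor:dst}
If $\eta\in\Res(H_C)$, $-3<\eta<0$ and $0<a<d_C(\eta)/(8C_{\mathrm{III}})$
then $\eta\in\Res(H^a-E_1^a)$ and
\[
\big\|(H^a-E_1^a-\eta)^{-1}-(H_C-\eta)^{-1}\oplus0\big\|
\le\frac{4C_{\mathrm I}^{\,2}C_{\mathrm{II}}}{d_C(\eta)^2}\,a|\ln a|
+\frac{20\,C_{\mathrm{III}}}{d_C(\eta)^2}\,a+\frac{2a^2}{3\pi^2}\,.
\]
\end{corollary}

\begin{proof}
From $\Gamma(1/4)^4>172$ one gets $C_{\mathrm I}>172/(4\pi^2)>4.3$ and
$C_{\mathrm{III}}>4.3^2\cdot172/264>12$. So $8C_{\mathrm{III}}>96$, and
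Theorem~\ref{thm:main} applies. As $20\,C_{\mathrm{III}}>144$, the middle term
alone exceeds the right-hand side of (\ref{eq:main}).
\end{proof}

This is Theorem~16 of \cite{dst}, except that the further hypothesis $a<a_0$
made there, with $4C_{\mathrm I}^{\,2}C_{\mathrm{II}}\,a_0|\ln a_0|=d_C(\eta)$,
is no longer needed. We close with two complements which play no role in the
above proof.

\begin{remark}
The restriction $-3<\eta<0$ served only to bound $|\tau|$ and $\|X^{-1}\|$. For
any complex $\eta\in\Res(H_C)$ put $N=1+|\eta+2|/d_C(\eta)$. If
$16N|\eta+2|\,a\le1$, the same argument gives $\|X^{-1}\|\le N$ and
$\|Y^{-1}\|\le2N$. Hence $\eta\in\Res(H^a-E_1^a)$, and the left-hand side of
(\ref{eq:main}) is at most $16N^2a$.
\end{remark}

\begin{remark}
The order $a$ in (\ref{eq:main}) cannot be improved. Indeed, the unit vector
$\psi=\sqrt{2/\pi}\,e^{-\varrho}\chi_1^a(z)$ satisfies $B\psi=R\psi=\psi$.
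With $\phi=A^{-1}\psi$ one has
\[
q_B[\psi-\phi]+\|W^{1/2}\phi\|^2=1-2\langle\psi,\phi\rangle+q_A[\phi]
=\langle\psi,(R-A^{-1})\psi\rangle.
\]
By (\ref{eq:pot}) and (\ref{eq:sum}), $W\le1/\varrho\le3B$ in the form sense.
Using the Schwarz inequality we conclude that
\[
\|W^{1/2}\psi\|^2\le\big(\sqrt3\,q_B[\psi-\phi]^{1/2}+\|W^{1/2}\phi\|\big)^2
\le4\,\|A^{-1}-R\|.
\]
After rescaling both variables by $a$, the left-hand side becomes
\[
8a\int_{-1/2}^{1/2}\int_0^\infty
\Big(1-\frac\varrho{\sqrt{\varrho^2+z^2}}\Big)e^{-2a\varrho}\cos^2(\pi z)
\dd\varrho\dd z=\Big(1-\frac4{\pi^2}\Big)a+o(a)\quad\text{as }a\to0+.
\]
Finally, $\|X\|,\|Y\|\le3$, and so (\ref{eq:ident}) shows that the left-hand
side of (\ref{eq:main}) is at least $\|A^{-1}-R\|/9$.
\end{remark}

\end{document}
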